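# Multifractal analysis of arbitrary Lévy fields: traces and directional spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Jaffard computed the spectrum of singularities of a Lévy field whose Lévy measure is "admissible" and has positive index. We remove both assumptions. We show that, almost surely, the spectrum formula holds simultaneously on all affine subspaces of positive index. For an arbitrary Lévy field, we then determine the joint spectrum of the Hölder exponents in finitely many directions, with a zero–full law for Hausdorff measures. For isotropic fields the directional spectra are given in closed form.

## 1. Introduction

### 1.1. Setting

By Mori's theorem [Mo], every Lévy field on $\mathbb R^d$ has the finite-dimensional distributions of
$$Y=\text{(linear form)}+B+L,$$
with $B$ and $L$ independent. The linear form plays no role, and we drop it. The field $B$ is continuous, centred and Gaussian, with $B(0)=0$ and
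$$\mathbb E(B(t)-B(t'))^2=\tfrac12\int|\langle s,t-t'\rangle|\,\mu(ds),$$
where $\mu$ is a finite symmetric measure on $\mathbb S^{d-1}$.

The field $L$ is built from a measure $\nu$ on $\mathbb S^{d-1}\times(\mathbb R\setminus\{0\})$ that is invariant under $(s,x)\mapsto(-s,-x)$ and satisfies $\int(1\wedge x^2)\,d\nu<\infty$. Let $z_n=(\rho_n,s_n,x_n)$ be the atoms of a Poisson process with intensity $\lambda=1_{\rho>0}\,d\rho\otimes\nu$. Put
$$D_n(t)=|\rho_n-\langle s_n,t\rangle|,\qquad H_n=\{D_n=0\},\qquad \Sigma=\bigcup_nH_n,\qquad \chi_t(\rho,s,x)=1_{\rho<\langle s,t\rangle}.$$
*Generation* $j\ge1$ is the region $2^{-j}<|x|\le2^{1-j}$, and generation $0$ is $|x|>1$. Let $\nu_j$ be the restriction of $\nu$ to generation $j$. Its mass satisfies $|\nu_j|=O(4^j)$. Then $L=\sum_{j\ge0}L_j$, where
$$L_j(t)=\sum_{n\text{ of generation }j}x_n\chi_t(z_n)-\langle \xi_j,t\rangle,\qquad \xi_0=0,\quad \xi_j=\tfrac12\int xs\,d\nu_j\quad(j\ge1).$$

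Let $V\ne\{0\}$ be a linear subspace. We write $\alpha(t,V)$ for the Hölder exponent of $Y|_{t+V}$ at $t$. This is the supremum of the $\alpha>0$ such that $v\mapsto Y(t+v)$ equals a polynomial plus $O(|v|^\alpha)$ near $0$ in $V$. We use the conventions $\sup\emptyset=0$, $1/0=\infty$ and $1/\infty=0$. Hausdorff dimension is denoted by $\dim$, with $\dim\emptyset=-\infty$.

Let $p_V(s)$ be the norm of the orthogonal projection of $s$ on $V$. Call $H_n$ *transversal* to $V$ if $p_V(s_n)>0$. Define
$$\beta_V=\inf\Big\{\gamma\ge0:\int_{|x|\le1}p_V(s)|x|^\gamma d\nu<\infty\Big\},\qquad 
\kappa_V=\begin{cases}1/2&\text{if }\int p_V\,d\mu>0,\\ \infty&\text{otherwise,}\end{cases}$$
and $h_V^*=\min(\kappa_V,1/\beta_V)$. The *index* of the field is $\beta=\beta_{\mathbb R^d}$. In all this notation, a nonzero vector $u$ stands for the line $\mathbb Ru$.

A *gauge* is a nondecreasing function $g$ with $g(0)=g(0+)=0$ such that $g(r)/r$ is positive and nonincreasing. We put $G(r)=r^{d-1}g(r)$ and write $\mathcal H^G$ for the associated Hausdorff measure. Note that $\mathcal H^G(\Sigma)=0$.

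### 1.2. Previous results

Durand and Jaffard [DJ, Theorem 3 and Corollary 1] proved that $\{t:\alpha(t,\mathbb R^d)=h\}$ has dimension $d-1+\beta h$ for $h<h^*_{\mathbb R^d}$. They assumed that $\beta>0$ and that $\nu$ is *admissible*:
$$\sum_j2^{-j}\sqrt{j|\nu_j|}<\infty .$$
This condition can fail when $\beta=2$, and they use it even to construct the sample paths. For $d=1$ the theorem is due to Jaffard [J1]. It was refined by Durand [D], and Balança [Ba] removed admissibility in that case.

Three further questions are left unresolved in [DJ].

* For $\beta=0$ and $h>0$, only the upper bound $d-1$ is proved (§6.2.3).
* The spectrum of a trace is obtained for each fixed subspace, outside a null set that depends on the subspace (§2.6).
* A multifractal analysis that takes directions into account is proposed as a problem (§2.7).

Related work treats anisotropic pointwise regularity [J2, A+], joint spectra of deterministic Lévy functions [JLZ], and traces of functions in Besov-type spaces [RS]. I know of no earlier solution of the three questions, and of no removal of admissibility for $d\ge2$.

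### 1.3. New results

In Theorems 1–3, $\mu$ and $\nu$ are arbitrary. Put
$$a(t,V)=\sup\{c>0:\ D_n(t)<p_V(s_n)|x_n|^c\text{ for infinitely many }n\text{ with }|x_n|\le1\}.$$

**Theorem 1 (exponents).** *Almost surely, $\sum L_j$ converges locally uniformly and the following hold for all $t$ and $V$.*

*(a) We have $a(t,V)\ge\beta_V$. If $Y|_{t+V}$ is continuous at $t$, in particular if $t$ lies on no $H_n$ transversal to $V$, then*
$$\alpha(t,V)=\min\big(\kappa_V,\,1/a(t,V)\big).$$
*Otherwise $\alpha(t,V)=0$.*

*(b) Suppose $Y|_{t+V}$ is continuous at $t$, and let $u_1,\dots,u_p$ be a basis of $V$. Then $\alpha(t,V)=\min_i\alpha(t,u_i)$. If $0<\alpha_i<\alpha(t,u_i)$ for all $i$, then $Y(t+\sum v_iu_i)$ equals an affine function of $v$ plus $O(\sum|v_i|^{\alpha_i})$ near $v=0$.*

Thus the exponents along lines also control anisotropic regularity of the kind considered in [J2].

**Theorem 2 (all traces at once).** *Almost surely the following holds for every affine subspace $P$, of dimension $p\ge1$ and direction $V$, such that $\beta_V>0$. For every nonempty relatively open $W\subset P$ and every $h\in[0,\infty]$,*
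$$\dim\{t\in W:\alpha(t,V)=h\}=\begin{cases}p-1+\beta_Vh&\text{if }h<h_V^*,\\ p&\text{if }h=h_V^*,\\ -\infty&\text{if }h>h_V^*.\end{cases}$$
*For $P=\mathbb R^d$ the formula holds whenever $\nu$ has infinite mass, even if $\beta=0$.*

If $\nu$ is finite, then $L$ is piecewise affine, so the last statement covers every nontrivial case.

Now fix nonzero subspaces $V_1,\dots,V_k$ and write $p_i=p_{V_i}$. For $\mathbf h\in[0,\infty]^k$ let
$$E(\mathbf h)=\{t\notin\Sigma:\ \alpha(t,V_i)=h_i\text{ for all }i\}.$$
By Theorem 1, this set is empty unless $\mathbf h\in\mathsf H:=\prod_i[0,h^*_{V_i}]$.

Given $\mathbf h\in\mathsf H$, choose:

* an index $i$ with $h_i<\kappa_{V_i}$;
* a number $c$ with $0<c<1/h_i$;
* a finite number $b_l>1/h_l$ for each $l$ with $h_l>0$.

For $|x|\le1$ put
$$r_b(s,x)=\max_{l:\,h_l>0}p_l(s)|x|^{b_l},\qquad R(s,x)=p_i(s)|x|^c\,1\{p_i(s)|x|^c>r_b(s,x)\}.$$
An empty maximum is $0$, and both functions are $0$ for $|x|>1$. We call every such $R$ a *test function* for $\mathbf h$.

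**Theorem 3 (joint directional spectrum).** *Fix $V_1,\dots,V_k$ and a gauge $g$. Almost surely the following hold for all $\mathbf h\in\mathsf H$ and all nonempty open $W\subset\mathbb R^d$.*

*(a) If $\int g(R)\,d\nu<\infty$ for some test function $R$, then $\mathcal H^G(E(\mathbf h))=0$. Otherwise $\mathcal H^G(E(\mathbf h)\cap W)=\mathcal H^G(W)$.*

*(b) If $\nu(R>0)<\infty$ for some test function $R$, then $E(\mathbf h)=\emptyset$. Otherwise*
$$\dim(E(\mathbf h)\cap W)=d-1+\sup\Big\{\delta\in[0,1]:\int_{R>0}R^\delta d\nu=\infty\text{ for every test function }R\Big\}.$$

For $k=1$ and $V_1=\mathbb R^d$, part (a) also settles, for each fixed gauge, the range $h>h_\nu(g)$ that is missing for iso-Hölder sets in [DJ, Theorem 4].

By Theorem 1(b), at a point $t\notin\Sigma$ the sets $\{u:\alpha(t,u)\ge h\}\cup\{0\}$ are nested linear subspaces. So $t$ has $d$ *principal exponents*
$$\alpha_i(t)=\max\{\alpha(t,V):\dim V=d-i+1\},\qquad \alpha_1(t)\le\dots\le\alpha_d(t).$$

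**Theorem 4 (isotropic fields).** *Let $\mu=0$ and $\nu=\sigma\otimes\pi$, with $\sigma$ uniform on $\mathbb S^{d-1}$ and $\beta>0$.*

*(a) Fix linearly independent $u_1,\dots,u_k$ and let $V_i=\mathbb Ru_i$. Almost surely, for all $0<h_1\le\dots\le h_k\le1/\beta$ and all nonempty open $W$,*
$$\dim(E(\mathbf h)\cap W)=d-1+\beta h_1-\sum_{l=2}^k\Big(1-\frac{h_1}{h_l}\Big)$$
*if the right side is at least $d-1$. Otherwise $E(\mathbf h)=\emptyset$.*

*(b) Almost surely, for all $0<h_1\le\dots\le h_d\le1/\beta$ and all nonempty open $W$,*
$$\dim\{t\in W\setminus\Sigma:\ \alpha_i(t)=h_i\text{ for all }i\}=d-1+\beta h_1.$$

In the plane, for example, exponents $h_1\le h_2$ in two prescribed directions occur on a set of dimension $\beta h_1+h_1/h_2$, provided this number is at least $1$. Comparing (a) with (b) shows that the null set in Theorem 3 must depend on the subspaces.

The main difficulty in Theorems 3 and 4 is that the sets to be avoided can have larger dimension than the level set itself. One therefore cannot remove a negligible set from a limsup set, as is done in [DJ]. Proposition 8 handles approximation and avoidance together.

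## 2. Uniform estimates

We use the multivariate Mecke formula [LP, Theorem 4.4] freely. By the symmetry of $\nu$, every $f\ge0$ with $f(-\rho,-s,-x)=f(\rho,s,x)$ satisfies
$$\int f\,d\lambda=\frac12\int\!\!\int_{\mathbb R}f\,d\rho\,d\nu.\tag{1}$$
Almost surely, for all $A,\varepsilon>0$, only finitely many atoms have $\rho_n\le A$ and $|x_n|>\varepsilon$.

Say that $H_n$ *separates* $t$ and $t'$ if $\chi_t(z_n)\ne\chi_{t'}(z_n)$. It then crosses the segment $[t,t']$ transversally. Let $N_j(t,t')$ count the separating hyperplanes of generation $j$. Its mean is $\frac12m_j(t-t')$, where
$$m_j(v)=\int|\langle s,v\rangle|\,d\nu_j.$$
Note that $\beta_u=\max(0,\limsup_j j^{-1}\log_2m_j(u))$. Write $L_{>j}=\sum_{i>j}L_i$.

**Lemma 5.** *Almost surely $\sum L_j$ converges locally uniformly. Moreover, for all $A\geq1$ and $\theta\in(0,1)$ there is a finite random $C$ such that, for all $j\ge1$ and $|t|,|t'|\le A$,*
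$$\tfrac14m_j(t-t')-Cj\le N_j(t,t')\le m_j(t-t')+Cj,\tag{2}$$
$$|L_j(t)-L_j(t')|\le C2^{-j}\big(\sqrt{j\,m_j(t-t')}+j\big),\tag{3}$$
$$|L_{>j}(t)-L_{>j}(t')|\le C2^{-\theta j}\quad\text{if }|t-t'|\le4^{-j}.\tag{4}$$

*Proof.* By Bernstein's inequality [DJ, Lemma 4], the compensated Poisson integral of a bounded function $f$, supported on a set of finite measure, exceeds $\sqrt{2y\int f^2d\lambda}+y\|f\|_\infty$ in absolute value with probability at most $2e^{-y}$.

Take a $4^{-j}$-net $\Gamma_j$ of the ball of radius $A$, with $O(4^{jd})$ points. Apply the inequality with $y=Kj$, for a large constant $K$, to the restrictions to generation $j$ of
$$|\chi_t-\chi_{t'}|,\qquad x(\chi_t-\chi_{t'}),\qquad 1\{|\rho-\langle s,t\rangle|\le4^{-j}\}\qquad(t,t'\in\Gamma_j).$$
Borel–Cantelli gives (2) and (3) on $\Gamma_j$. The third function has integral $4^{-j}|\nu_j|=O(1)$, so only $O(j)$ hyperplanes of generation $j$ pass within $4^{-j}$ of any net point. Moving $t$ and $t'$ to nearest net points therefore changes $N_j$ by $O(j)$, $L_j$ by $O(j2^{-j})$, and $m_j$ by $O(1)$. This proves (2) and (3).

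Next let $U$ be an open ball of radius $\varrho$, and let $M_{j,j'}$ be the oscillation of $\sum_{j<i\le j'}L_i$ on $U$. It can be computed over rational points. Indeed, $(1-\varepsilon)t$ lies off the relevant hyperplanes and has the same values of $\chi$ as $t$, for small $\varepsilon>0$.

By Jensen's inequality, subtracting an independent copy of the field can only increase the moments of this oscillation. The difference has the form $\sum\epsilon_nx_n\chi_t(z_n)$, where the $z_n$ have intensity $2\lambda$ and the $\epsilon_n$ are independent signs. Only hyperplanes meeting $U$ contribute to its oscillation. Let $S^2=\sum x_n^2$, summed over these hyperplanes.

The sets $\{\chi_t=1\}$ are half-spaces in the variables $(\rho,s)$, so they form a Vapnik–Chervonenkis class. Their $\varepsilon$-covering numbers in $L^2$ of any probability measure are at most $C_d\varepsilon^{-C_d}$ for $0<\varepsilon<1$ [VW, Theorem 2.6.4]. Condition on the atoms, and use this with the measure $S^{-2}\sum x_n^2\delta_{z_n}$. Dudley's entropy bound [VW, Corollary 2.2.5] shows that the oscillation has sub-Gaussian norm at most
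$$CS\int_0^1\sqrt{\log(2/\varepsilon)}\,d\varepsilon.$$
Hence, for $q\ge1$,
$$\mathbb EM_{j,j'}^q\le C_{d,q}\,\mathbb ES^q,\qquad \mathbb ES^2\le2\varrho\int_{|x|\le2^{-j}}x^2d\nu.$$
The sequence $(M_{j,j'})_{j'}$ is a submartingale, so Doob's inequality gives $\mathbb E\sup_{j'}M_{j,j'}^2\to0$ as $j\to\infty$. Since $L_i(0)=0$, the series is almost surely uniformly Cauchy on balls.

Finally take $\varrho=3\cdot4^{-j}$. Then $4^jS^2$ is a Poisson sum of terms in $[0,1]$ with bounded mean, so $\mathbb E\exp(4^jS^2)=O(1)$. By Fatou's lemma, the oscillation of $L_{>j}$ on $U$ has $q$-th moment $O(2^{-jq})$. The probability that this oscillation exceeds $2^{-\theta j}$ on some such ball centred in $\Gamma_j$ is $O(4^{jd}2^{-jq(1-\theta)})$. This is summable for large $q$, and (4) follows. ∎

**Lemma 6.** *Almost surely no point lies on more than $d$ of the $H_n$. Moreover, on every line, at most $2d$ points lie on two or more hyperplanes $H_n$ transversal to that line.*

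*Proof.* Given the normals of $d+1$ concurrent hyperplanes, the vector of their values $\rho_n$ lies in a linear image of $\mathbb R^d$ in $\mathbb R^{d+1}$. This is a Lebesgue-null set.

If a line $t+\mathbb Ru$ has $2d+1$ multiple crossing points, there are $2d+1$ disjoint pairs $(n_i,m_i)$ with
$$\rho_{n_i}=\langle s_{n_i},t\rangle+\langle s_{n_i},u\rangle\,\frac{\rho_{m_i}-\langle s_{m_i},t\rangle}{\langle s_{m_i},u\rangle}.$$
Given the normals and the $\rho_{m_i}$, the vector $(\rho_{n_i})\in\mathbb R^{2d+1}$ lies in a smooth image of an open subset of $\mathbb R^{2d}$. This is again a null set. Both claims follow from the Mecke formula. ∎

**Lemma 7.** *Almost surely, $B$ is locally Hölder of every order less than $1/2$, and the following holds on every line $t+\mathbb Ru$. If $\kappa_u=\infty$, then $B$ is constant on the line. If $\kappa_u=1/2$, its restriction to the line has exponent $1/2$ everywhere.*

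*Proof.* The first claim is Kolmogorov's criterion. The vectors $u$ with $\int|\langle s,u\rangle|\,d\mu=0$ form a subspace. Increments along this subspace have variance zero, so by continuity they all vanish.

For the last claim we adapt the classical Dvoretzky–Erdős–Kakutani argument. Fix $\theta\in(1/2,1)$, $A$, $\eta>0$ and an integer $K$. Consider the compact set of pairs $(t,u)$ with $|t|\le A$, $|u|=1$ and $\int|\langle s,u\rangle|\,d\mu\ge\eta$. It has an $n^{-3}$-net with $O(n^{6d})$ points.

Suppose one of these pairs has exponent greater than $\theta$. Since $B$ is locally $1/3$-Hölder, for every large $n$ some net point $(t',u')$ satisfies
$$|B(t'+lu'/n)-B(t'+(l-1)u'/n)|\le n^{-\theta}\qquad(1\le l\le K).$$
These increments are independent Gaussian variables of variance at least $\eta/(2n)$. The probability that such a net point exists is thus $O(n^{6d-K(\theta-1/2)})$, which tends to $0$ if $K$ is large. Now take countably many values of $\theta$, $A$ and $\eta$. ∎

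## 3. Proof of Theorem 1

The link between exponents and approximation by jumps goes back to [J1, DJ]. We work on the event of Lemmas 5–7, where the argument is deterministic.

**Preliminaries.** Let $u_1,\dots,u_p$ be a basis of $V$, which we may take to consist of unit vectors. Then $p_V(s)\asymp\max_i|\langle s,u_i\rangle|$. Along any infinite set of solutions of the inequality defining $a(t,V)$ we have $x_n\to0$. Constant factors in that inequality therefore do not affect $a(t,V)$. Hence
$$a(t,V)=\max_ia(t,u_i),\qquad\beta_V=\max_i\beta_{u_i},\qquad\kappa_V=\min_i\kappa_{u_i}.\tag{5}$$

Let $|u|=1$ and $0<c<\beta_u$. Then $2^{-cj}m_j(u)\ge j^2$ for infinitely many $j$. By (2), for large such $j$, a hyperplane $H_n$ of generation $j$ separates $t$ and $t+2^{-cj}u$. It satisfies $D_n(t)<|\langle s_n,u\rangle||x_n|^c$. With (5), this gives $a(t,V)\ge\beta_V$.

Put
$$\Theta_t(v)=\sum_{n:\,t\in H_n}x_n1_{\langle s_n,v\rangle>0}.$$
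This sum is finite by Lemma 6. By uniform convergence, $v\mapsto Y(t+v)-\Theta_t(v)$ is continuous at $0$. Since $\Theta_t$ is constant on open rays, $Y|_{t+V}$ is continuous at $t$ if and only if $\Theta_t=0$ on $V$. At a discontinuity the exponent is $0$.

**Upper bound.** Let $|u|=1$ and $0<c<a(t,u)$. Infinitely many $H_n$ cross the line $t+\mathbb Ru$ transversally at points $t+\tau_nu$ with $|\tau_n|<|x_n|^c$. By Lemma 6, for all but finitely many of them, $\tau_n\ne0$ and no other transversal hyperplane passes through that point. The one-sided limits of $\tau\mapsto Y(t+\tau u)$ at $\tau_n$ then differ by $|x_n|$.

If this function is a polynomial plus $O(|\tau|^\alpha)$, it follows that $|x_n|=O(|x_n|^{c\alpha})$, so $\alpha\le1/c$. By (5),
$$\alpha(t,V)\le1/a(t,V).\tag{6}$$

**Lower bound.** First let $|u|=1$, $\gamma>\beta_u$, $\theta\in(0,1)$ and $|\tau|\le2^{-\gamma J}$. Locally uniformly in $t'$,
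$$L_{>J}(t'+\tau u)-L_{>J}(t')=O(2^{-\theta J}).\tag{7}$$
For $\gamma\ge2$ this is (4). For $\gamma<2$ it follows from (3) and $m_j(u)=O(2^{\gamma j})$, because
$$\sum_{j>J}2^{-j}\big(\sqrt j\,2^{\gamma(j-J)/2}+j\big)=O(J2^{-J}).$$
Also $|\langle\xi_j,u\rangle|\le2^{-j}m_j(u)=O(2^{(\gamma-1)j})$. Put $\zeta=\sum_j\langle\xi_j,u\rangle$ if $\gamma<1$, and $\zeta=0$ otherwise. In both cases
$$\tau\sum_{j\le J}\langle\xi_j,u\rangle=\tau\zeta+O(J2^{-J}).\tag{8}$$

Now suppose $\Theta_t=0$ on $V$. By (6) we may assume $a(t,V)<\infty$. Choose $\gamma_i>a(t,u_i)\ge\beta_{u_i}$. For small $v=\sum v_iu_i\neq0$, let $J$ be the largest integer such that $|v_i|\le2^{-\gamma_iJ}$ for all $i$. Then $2^{-J}\le2\max_i|v_i|^{1/\gamma_i}$.

If a hyperplane $H_n$ of generation between $1$ and $J$ separates $t$ and $t+v$, then for some $i$
$$D_n(t)\le|\langle s_n,v\rangle|<p\,|\langle s_n,u_i\rangle|\,|x_n|^{\gamma_i}.$$
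By the choice of the $\gamma_i$, such an $n$ belongs to a finite set independent of $v$. Generation $0$ is locally finite. So for small $v$, every separating hyperplane of generation at most $J$ passes through $t$. Once $J$ is large, these hyperplanes contribute $\Theta_t(v)=0$.

Go from $t$ to $t+v$ in the $p$ steps $v_iu_i$, and apply (7) and (8) to each step. This gives
$$L(t+v)-L(t)+\sum_i\zeta_iv_i=O\Big(\sum_i|v_i|^{\theta/\gamma_i}\Big).$$
Along the same steps, Lemma 7 gives $B(t+v)-B(t)=O(\sum|v_i|^{\alpha_i})$ whenever $\alpha_i<\kappa_{u_i}$ for all $i$. Letting $\theta\uparrow1$ and $\gamma_i\downarrow a(t,u_i)$, we obtain $\alpha(t,V)\ge\min(\kappa_V,1/a(t,V))$.

By (6), equality holds unless $\kappa_V=1/2<1/a(t,V)$. In that case $L|_{t+V}$ has exponent greater than $1/2$ at $t$, while $B|_{t+V}$ has exponent $1/2$. So $\alpha(t,V)=1/2$, which proves (a). Part (b) follows from (a), (5) and the last two increment estimates. ∎

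## 4. Proof of Theorem 2 when $\beta_V>0$

We stay on the same event, so no new null set appears. Fix $P$ and an orthonormal basis $(u_i)$ of $V$.

**Upper bound.** Let $U\subset P$ be bounded and $t_0\in P$. Suppose $D_n(t)<p_V(s_n)$ for some $t\in U$. Then $D_n(t_0)\le C_U\,p_V(s_n)$. So for a constant $K=K(U)$, the hyperplane $H_n$ separates $t_0-Ku_i$ and $t_0+Ku_i$ for some $i$. By (2), generation $j$ contains $O(2^{\gamma j})$ such hyperplanes, for every $\gamma>\beta_V$.

For each of them, the set $\{t\in U:D_n(t)<p_V(s_n)|x_n|^c\}$ lies within $|x_n|^c$ of a hyperplane of $P$. It is covered by $O(2^{jc(p-1)})$ balls of radius $2^{-jc}$. Hence $\{t\in P:a(t,V)>c\}$ has dimension at most $p-1+\beta_V/c$.

The discontinuities of $Y|_P$ lie in countably many hyperplanes of $P$. Theorem 1 therefore gives
$$\dim\{t\in P:\alpha(t,V)\le h\}\le p-1+\beta_Vh\qquad(h<h_V^*).\tag{9}$$
Since $\alpha(t,V)\le h_V^*$ everywhere, we get $\alpha(t,V)=h^*_V$ almost everywhere in $P$. This settles the cases $h\ge h_V^*$.

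**Lower bound for $0<h<h_V^*$.** Put $\delta=\beta_Vh\in(0,1)$. Choose a unit vector $u\in V$ and an infinite set $\mathcal J$ of integers along which $m_j(u)=2^{\beta_Vj+o(j)}$. Let $\ell_j=j^2/m_j(u)$.

Consider any line in $P$ of direction $u$, identified with $\mathbb R$. For $j\in\mathcal J$, take the transversal crossing points of generation $j$ that lie in $[-j,j]$. By (2), every point of the line belongs to infinitely many of the closed intervals of radius $\ell_j$ centred at these points.

The mass transference principle [BV, Theorem 2] states the following. If $r_n\to0$ and the limsup of intervals of radii $r_n^\delta$ has full Lebesgue measure, then the limsup of the concentric intervals of radii $r_n$ has infinite $\mathcal H^\delta$-measure in every interval.

Here the smaller radii are $\ell_j^{1/\delta}=2^{-j/h+o(j)}$. So the points of the smaller limsup set satisfy $a(t,V)\ge1/h$, and hence $\alpha(t,V)\le h$.

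This holds on every line of direction $u$ in $P$. The slicing inequality [Ma, Theorem 7.7] reads
$$\int^*\mathcal H^\delta\big(E\cap(y+\mathbb Ru)\big)\,dy\le C\,\mathcal H^{p-1+\delta}(E)\qquad(E\subset P),$$
where $y$ runs over a hyperplane of $P$ orthogonal to $u$. It shows that $\{t\in W:\alpha(t,V)\le h\}$ has infinite $\mathcal H^{p-1+\delta}$-measure. By (9), the set $\{t\in P:\alpha(t,V)<h\}$ is null for this measure. The lower bound follows.

**Lower bound for $h=0$.** A segment in $W$ of direction $u$ is crossed transversally by infinitely many hyperplanes. By Lemma 6, one of them, $H_n$, crosses it at a point where no other does. Then $H_n\cap P$ differs from every other $H_m\cap P$.

Therefore $\mathcal H^{p-1}$-almost every $t\in H_n\cap W$ lies on no other hyperplane transversal to $V$. At such points $\Theta_t$ does not vanish identically on $V$, so $\alpha(t,V)=0$. ∎

The case $P=\mathbb R^d$, $\beta=0$ is proved at the end of Section 6.

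## 5. Approximation with avoidance

A *radius* is a Borel function $r(s,x)=r(-s,-x)\ge0$ that vanishes for $|x|>1$ and satisfies $r\le|x|^c$ for some $c>0$. We write $r_n=r(s_n,x_n)$. Throughout this section, $g$ is a gauge such that $\Lambda(\ell):=g(\ell)/\ell\to\infty$ as $\ell\to0$.

Fix two deterministic countable families of radii, $\mathcal R$ and $\mathcal S$, with
$$\int r\,d\nu<\infty\quad(r\in\mathcal R),\qquad\int g(R)\,d\nu=\infty\quad(R\in\mathcal S).$$
A *strategy* assigns to each finite sequence of indices $(n_1,\dots,n_{q-1})$ a pair $(r^{(q)},R^{(q)})\in\mathcal R\times\mathcal S$. It may depend on the Poisson configuration in any way.

A point $t$ *follows* the strategy if there are $n_1,n_2,\dots$ with $x_{n_q}\to0$ such that, for every $q$:

* **(A)** $0<R^{(q)}_{n_q}\le D_{n_q}(t)\le2R^{(q)}_{n_q}$;
* **(B)** $D_m(t)\ge r^{(q)}_m$ for all but finitely many $m\notin\{n_1,n_2,\dots\}$.

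**Proposition 8.** *Almost surely, for every strategy, the set of points that follow it has infinite $\mathcal H^G$-measure in every nonempty open set.*

The proof is a Cantor construction, as is usual for sets of exact approximation order (see [Bu]). We control it with a norm adapted to $G$.

### 5.1. A norm

Fix a half-open dyadic cube $Q_0$ of side at most $1$. Below, "cube" means a dyadic subcube of $Q_0$, and functions are restricted to $Q_0$. For a cube $Q$ of side $\ell$, let $|Q|=\ell^d$ and $G(Q)=G(\ell)=\Lambda(\ell)|Q|$. For a finite family $\mathcal Q$ of disjoint cubes, let $G(\mathcal Q)=\sum_{Q\in\mathcal Q}G(Q)$. Define
$$\|f\|=\sup_{\mathcal Q}\frac{\big|\int_{\bigcup\mathcal Q}f\big|}{1+G(\mathcal Q)}.$$
This norm is at most the $L^1$ norm and is monotone on nonnegative functions. Also $\|1_Qf\|\le\|f\|$ for every cube $Q$.

Let $\Pi$ be a Borel set with Lebesgue-null boundary. Then
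$$f_k\ge0,\quad0\le f\le1,\quad\|f_k-f\|\to0\qquad\Longrightarrow\qquad\|1_\Pi(f_k-f)\|\to0.\tag{10}$$
To see this, choose finite unions of cubes $\Pi^-\subset\Pi\cap Q_0\subset\Pi^+$ whose difference has measure less than $\varepsilon$. Then
$$\|1_\Pi(f_k-f)\|\le\|1_{\Pi^-}(f_k-f)\|+\|1_{\Pi^+\setminus\Pi^-}f_k\|+\varepsilon\le2\varepsilon+o(1).$$

### 5.2. One step

For a radius $r$, put
$$F(r)=\{t:D_m(t)\ge r_m\text{ for all }m\},\qquad F^n(r)=\{t:D_m(t)\ge r_m\text{ for all }m\ne n\}.$$

**Lemma 9.** *Let $r$ and $R$ be radii with $\int g(R)\,d\nu=\infty$, and let $S_n=\{R_n\le D_n\le2R_n\}$. There are deterministic numbers $\varepsilon_k>0$ and weights $w_k(s,x)\ge0$, vanishing outside $\{R>0,\ \varepsilon_k<|x|\le1/k\}$, such that*
$$\Phi_k=\sum_nw_k(s_n,x_n)\,1_{S_n\cap F^n(r)}$$
*satisfies $\|\Phi_k-1_{F(r)}\|\to0$ almost surely.*

*Proof.* Write $F=F(r)$. Choose $\varepsilon_k$ so that the set $T_k=\{R>0,\ \varepsilon_k<|x|\le1/k\}$ satisfies $M_k:=\int_{T_k}g(R)\,d\nu\ge k$. Put
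$$w_k=1_{T_k}\frac{g(R)}{M_kR},\qquad f_t(\rho,s,x)=w_k\,1\{R\le|\rho-\langle s,t\rangle|\le2R\}.$$
A slab of width $4R$ meets a cube of side $\ell$ in volume $O(\ell^{d-1}\min(\ell,R))$. Since $g$ is a gauge, $g(R)\min(\ell/R,1)\le g(\ell)$. These facts and (1) give
$$\int f_t\,d\lambda=1,\qquad\int_Qf_t(z)\,dt\le\frac{C_d\,G(Q)}k\quad\text{for all }z\text{ and }Q.\tag{11}$$
We show that $\mathbb E\|\Phi_k-1_F\|\to0$. The lemma then follows by passing to a subsequence.

*A fixed cube.* Let $O_t=\{(\rho,s,x):|\rho-\langle s,t\rangle|<r(s,x)\}$, so that $t\in F$ exactly when $O_t$ contains no atom. Put
$$e(t,t')=\int_{O_{t'}}f_t\,d\lambda\in[0,1],\qquad \mathsf p=\mathbb P(t,t'\in F).$$
The Mecke formula gives
$$\mathbb E[\Phi_k(t)1_F(t')]=\mathsf p\,(1-e(t,t')),$$
$$\mathbb E[\Phi_k(t)\Phi_k(t')]=\mathsf p\Big[(1-e(t,t'))(1-e(t',t))+\int f_tf_{t'}\,d\lambda\Big].$$
The product in the second formula comes from pairs of distinct atoms: the atom used at $t$ must avoid $O_{t'}$, and the atom used at $t'$ must avoid $O_t$. Consequently
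$$\mathbb E\big[(\Phi_k-1_F)(t)\,(\Phi_k-1_F)(t')\big]=\mathsf p\Big[e(t,t')e(t',t)+\int f_tf_{t'}\,d\lambda\Big].$$
By Fubini's theorem and (11),
$$\int_{Q_0}e(t,t')\,dt'\le C\sup_{T_k}r\to0,\qquad \int_{Q_0}\!\int f_tf_{t'}\,d\lambda\,dt'\le \frac Ck.$$
So $Z_Q:=\int_Q(\Phi_k-1_F)$ tends to $0$ in $L^2$, for each cube $Q$.

*Small cubes.* Fix $\eta>0$ and let $k\ge C_d/\eta$. For a cube $Q$, put $y_n=\int_Qf_t(z_n)\,dt$ and $U_Q=\sum_ny_n$. Then $U_Q\ge\int_Q\Phi_k$. By (11), each $y_n$ is at most $\eta G(Q)$. Hence, when $U_Q\ge\eta G(Q)$,
$$\sum_{n\ne m}y_ny_m\ge U_Q\big(U_Q-\eta G(Q)\big)\ge\eta G(Q)\big(U_Q-\eta G(Q)\big).$$
The left side has expectation $|Q|^2$. Therefore
$$\mathbb E\big(U_Q-\eta G(Q)\big)_+\le\frac{|Q|^2}{\eta G(Q)}.\tag{12}$$

Fix a small dyadic length $\ell$. Group the dyadic lengths $\ell'\le\ell$ into blocks $\{2^q\le\Lambda(\ell')<2^{q+1}\}$. Each block is finite. For each nonempty block, let $\ell_q$ be its smallest element, and put
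$$X=\sum_q\ \sum_{Q\text{ of side }\ell_q}\big(U_Q-\eta G(Q)\big)_+ .$$
By (12),
$$\mathbb EX\le\sum_q\frac1{\eta\Lambda(\ell_q)}\le\frac4{\eta\Lambda(\ell)}.$$

Subdividing a cube whose side is in block $q$ into cubes of side $\ell_q$ at most doubles its total $G$-value. So every disjoint family $\mathcal Q$ of cubes of side at most $\ell$ satisfies
$$\sum_{Q\in\mathcal Q}U_Q\le X+2\eta\,G(\mathcal Q),\qquad \sum_{Q\in\mathcal Q}|Q|\le \frac{G(\mathcal Q)}{\Lambda(\ell)}.$$
Splitting an arbitrary family into large and small cubes, we obtain
$$\|\Phi_k-1_F\|\le\sum_{Q\text{ of side}>\ell}|Z_Q|+X+2\eta+\frac1{\Lambda(\ell)}.$$
Take expectations. Then let $k\to\infty$, $\ell\to0$ and $\eta\to0$, in this order. ∎

### 5.3. Proof of Proposition 8

Let $\mathcal R^*$ be the family generated from $\mathcal R\cup\{0\}$ by finite maxima and by multiplication by $1_{|x|\le\varepsilon}$ with $\varepsilon$ rational. It is countable. Almost surely, both of the following hold:

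* the conclusion of Lemma 9, for all $Q_0$, $r\in\mathcal R^*$ and $R\in\mathcal S$;
* $\sum_{\rho_m\le A}r_m<\infty$, for all $A$ and $r\in\mathcal R$.

We work on this event. Fix a strategy, a nonempty open set $W$, a dyadic cube $Q_0$ with closure in $W$, and $\eta>0$.

**The tree.** We build a finitely branching tree of sequences $\omega=(n_1,\dots,n_q)$. Each node carries a number $\gamma_\omega>0$, a compact set $\Pi_\omega$ with null boundary, and a radius $r_\omega\in\mathcal R^*$. We set
$$f_\omega=\gamma_\omega1_{\Pi_\omega\cap F(r_\omega)}.$$
The root carries $1$, $\overline{Q_0}$ and $0$.

Let $\omega$ have length $q-1$, and let $(r^{(q)},R^{(q)})$ be the pair chosen by the strategy. For a rational $\varepsilon>0$ put
$$r=\max\big(r_\omega,\ r^{(q)}1_{|x|\le\varepsilon}\big).$$
For a suitable $A=A(Q_0)$, the set $Q_0\cap F(r_\omega)\setminus F(r)$ has measure at most
$$C\sum_{\rho_m\le A,\ |x_m|\le\varepsilon}r^{(q)}_m,$$
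which tends to $0$ with $\varepsilon$. Apply Lemma 9 to $(r,R^{(q)})$, and then (10). Taking $\varepsilon$ small and then $k\ge q$ large, we can make $\|\gamma_\omega1_{\Pi_\omega}\Phi_k-f_\omega\|$ as small as we wish.

The children of $\omega$ are the sequences $\omega n$, for the finitely many $n$ with $w_k(s_n,x_n)>0$ and $S_n\cap\Pi_\omega\ne\emptyset$. For each of them, choose a rational $\varepsilon'$ with $0<\varepsilon'<|x_n|$ and put
$$\gamma_{\omega n}=\gamma_\omega w_k(s_n,x_n),\qquad r_{\omega n}=r1_{|x|\le\varepsilon'},$$
$$\Pi_{\omega n}=\Pi_\omega\cap S_n\cap\bigcap_{m\ne n,\ |x_m|>\varepsilon'}\{D_m\ge r_m\}.$$
Only finitely many of these constraints are effective, so $\Pi_{\omega n}$ has null boundary. Also $\Pi_{\omega n}\cap F(r_{\omega n})=\Pi_\omega\cap S_n\cap F^n(r)$, so that $\sum_nf_{\omega n}=\gamma_\omega1_{\Pi_\omega}\Phi_k$.

Let $f_q$ be the sum of the $f_\omega$ over the nodes of length $q$. We choose the errors at level $q$ with total less than $2^{-q}\eta$. Then
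$$\|f_q-1\|\le\eta\quad\text{for all }q.\tag{13}$$

**The limit set follows the strategy.** Let $K_q$ be the union of the $\Pi_\omega$ over the nodes of length $q$. These compact sets decrease. Let $K=\bigcap_qK_q\subset W$.

By König's lemma, each $t\in K$ belongs to all the $\Pi_\omega$ along some infinite branch $(n_q)$. Along this branch $|x_{n_q}|\le1/q$, and (A) holds.

To check (B), fix $q$ and let $\varepsilon$ be the cutoff used at step $q$. Let $m\notin\{n_1,n_2,\dots\}$ satisfy $|x_m|\le\varepsilon$. From step $q$ on, the current radius at the atom $m$ stays at least $r_m^{(q)}$ until the first step with $\varepsilon'<|x_m|$. Such a step exists, because the cutoffs $\varepsilon'$ tend to $0$. At that step the constraint is included in $\Pi$, so $D_m(t)\ge r_m^{(q)}$. Among the atoms with $|x_m|>\varepsilon$, all but finitely many satisfy $D_m(t)\ge1\ge r_m^{(q)}$. Thus (B) holds.

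**The measure of the limit set.** Let $\ell$ be a small dyadic length, and cover $K$ by open sets $U_i$ of diameter less than $\ell/2$. By compactness, finitely many of them cover some $K_q$.

Each $U_i\cap Q_0$ is covered by at most $2^d$ cubes of side at most $2\operatorname{diam}U_i$, and $G(2y)\le2^dG(y)$. Keeping only maximal cubes, we obtain a disjoint family $\mathcal Q$ that covers $K_q\cap Q_0$ and satisfies
$$G(\mathcal Q)\le4^d\sum_iG(\operatorname{diam}U_i).$$
Since $f_q$ vanishes outside $K_q$, (13) gives
$$|Q_0|-\eta(1+G(Q_0))\le\int_{Q_0}f_q=\int_{\bigcup\mathcal Q}f_q\le\frac{G(\mathcal Q)}{\Lambda(\ell)}+\eta\,(1+G(\mathcal Q)).$$
The function $G$ is continuous, so open covers suffice to compute $\mathcal H^G$. Letting $\ell\to0$, we get
$$4^d\eta\,\mathcal H^G(K)\ge|Q_0|-\eta\,(2+G(Q_0)).$$
Since $\eta$ is arbitrary, the proposition follows. ∎

## 6. Proof of Theorem 3

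Increasing $c$ or decreasing the $b_l$ decreases a test function. It therefore suffices to consider test functions with rational parameters. As $\mathbf h$ varies, these form a single countable family.

**The convergent cases.** Let $t\in E(\mathbf h)$, and let $R$ be a test function with parameters $i,c,b$. By Theorem 1, $a(t,V_i)=1/h_i$, and $a(t,V_l)\le1/h_l$ for all $l$. So $D_n(t)<p_i(s_n)|x_n|^c$ for infinitely many $n$ with $|x_n|\le1$, while $D_n(t)\ge r_b(s_n,x_n)$ for all but finitely many $n$. Hence
$$E(\mathbf h)\subset\limsup_n\,\{D_n<R_n\}.$$

If $\nu(R>0)<\infty$, these slabs are almost surely locally finite, so $E(\mathbf h)=\emptyset$.

If $\int g(R)\,d\nu<\infty$, then almost surely $\sum_{\rho_n\le A}g(R_n)<\infty$ for all $A$. Within a fixed ball, a nonempty slab $\{D_n<R_n\}$ is covered by $O(R_n^{1-d})$ sets of diameter $R_n$. Hence $\mathcal H^G(E(\mathbf h))=0$.

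**The divergent case of (a).** Suppose $\int g(R)\,d\nu=\infty$ for every test function for $\mathbf h$.

Assume first that $g(r)/r$ is bounded, or that there is no test function. For each $i$ with $h_i<\kappa_{V_i}$, we then have $\int_{|x|\le1}p_i|x|^c\,d\nu=\infty$ for all $0<c<1/h_i$, so $h_i\ge1/\beta_{V_i}$. Thus $h_i=h^*_{V_i}$ for all $i$.

For $b>\beta_V$, the sum of $p_V(s_n)|x_n|^b$ over $\rho_n\le A$, $|x_n|\le1$ is almost surely finite. By Borel–Cantelli and Theorem 1, $a(t,V_i)=\beta_{V_i}$ for Lebesgue-almost every $t$. So $E(\mathbf h)$ has full Lebesgue measure. This gives (a), because $\mathcal H^G$ is a multiple of Lebesgue measure when $g(r)/r$ is bounded, and is infinite on sets of positive Lebesgue measure otherwise.

In the remaining case we use Proposition 8. Let $\mathcal R$ consist of all the $\nu$-integrable functions $r_b$ with rational $b$. Let $\mathcal S$ consist of all the rational test functions with $\int g(R)\,d\nu=\infty$. Both families are taken over all $\mathbf h$, so the null set does not depend on $\mathbf h$.

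Given $\mathbf h$, choose rationals $b_l^{(q)}$ decreasing strictly to $1/h_l$, for each $l$ with $h_l>0$. Choose a sequence $(i_q,c_q)$ that lists infinitely often every pair $(i,c)$ with $h_i<\kappa_{V_i}$ and rational $c\in(0,1/h_i)$. Use the following strategy:

* $r^{(q)}=r_{b^{(q)}}$, which is integrable because $b_l^{(q)}>1/h_l\ge\beta_{V_l}$;
* $R^{(q)}$ is the test function with parameters $i_q,c_q,b^{(q)}$.

Let $t$ follow this strategy. For $q'\ge q$, condition (A) and the definition of a test function give
$$D_{n_{q'}}(t)\ge R^{(q')}_{n_{q'}}>r^{(q')}_{n_{q'}}\ge r^{(q)}_{n_{q'}}.$$
Together with (B), this shows that $D_m(t)\ge r_m^{(q)}$ for all but finitely many $m$. Hence $a(t,V_l)\le1/h_l$ for all $l$. The upper bound in (A) gives $a(t,V_i)\ge1/h_i$ whenever $h_i<\kappa_{V_i}$.

By Theorem 1, $t\in E(\mathbf h)\cup\Sigma$. Since $\mathcal H^G(\Sigma)=0$, part (a) follows.

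**The dimension in (b).** List the rational test functions with $\nu(R>0)=\infty$ as $R^1,R^2,\dots$, each one infinitely often. Choose $v_l>0$ with $\nu(R^l\ge v_l)\ge4^l$, and put
$$g_0(r)=\sum_l2^{-l}\min(1,r/v_l).$$
This is a gauge, and $\int g_0(R^l)\,d\nu\ge2^l$. So $\int g_0(R)\,d\nu=\infty$ for every function on the list. If the list is empty, take any gauge $g_0$.

Suppose all test functions for $\mathbf h$ satisfy $\nu(R>0)=\infty$. Part (a), applied to $g_0$, shows that $E(\mathbf h)\cap W$ is nonempty and has dimension at least $d-1$. Part (a), applied to $g(r)=r^\delta$ for all rational $\delta\in(0,1]$, then gives the formula. ∎

**End of the proof of Theorem 2.** Let $\nu$ be infinite and $\beta=0$. Apply Theorem 3 with $k=1$ and $V_1=\mathbb R^d$. For $h<h^*_{\mathbb R^d}$, every test function equals $|x|^c$ on $\{|x|<1\}$, for some $c>0$. Part (b) therefore gives dimension $d-1$. For $h=h^*_{\mathbb R^d}$ there is no test function, and the dimension is $d$. Adding points of $\Sigma$ changes neither value, and larger exponents are excluded by Theorem 1. ∎

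## 7. Proof of Theorem 4

Here $\beta_V=\beta$ and $\kappa_V=\infty$ for every $V$.

**(a)** Take the $u_l$ to be unit vectors, and extend them to a basis of $\mathbb R^d$. Let $R$ be a test function with parameters $i,c,b$, and put $\theta_l=(c-b_l)_+$ for $l\le k$. Note that $\theta_i=0$. We claim that, for $0\le\delta\le1$ and $|x|<1$,
$$\int_{\{s:\,R(s,x)>0\}}R(s,x)^\delta\,\sigma(ds)\asymp|x|^{c\delta+\sum_l\theta_l}.\tag{14}$$

On the domain of integration, $|\langle s,u_l\rangle|\le|x|^{\theta_l}$ for all $l\le k$. So the cone over this domain meets the unit ball in volume $O(|x|^{\sum\theta_l})$. This gives the upper bound.

For the lower bound, consider the vectors $y$ with
$$1\le\langle y,u_i\rangle\le2,\qquad|\langle y,u_l\rangle|<|x|^{\theta_l}\quad(l\le k,\ l\ne i),\qquad|\langle y,u_l\rangle|<1\quad(l>k).$$
They lie in a fixed annulus and fill a volume comparable to $|x|^{\sum\theta_l}$. Their radial projections $s$ satisfy $R(s,x)\asymp|x|^c$. This proves (14).

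Over all test functions, the supremum of the exponent in (14) is
$$\frac\delta{h_1}+\sum_{l}\Big(\frac1{h_1}-\frac1{h_l}\Big),$$
and it is not attained unless it is $0$. Since $\beta>0$, all the integrals $\int_{R>0}R^\delta d\nu$ diverge if and only if this supremum is at most $\beta$. That is equivalent to
$$\delta\le\beta h_1-\sum_l\Big(1-\frac{h_1}{h_l}\Big).$$
Now apply Theorem 3(b). The case $\delta=0$ gives the criterion for emptiness.

**(b)** Since $\alpha_1(t)=\alpha(t,\mathbb R^d)$, the upper bound follows from Theorem 2.

For the lower bound, fix a rational $\delta\in(0,1)$ and apply Proposition 8 with $g(r)=r^\delta$ and the following families, restricted to $|x|\le1$:

* $\mathcal R$ consists of the functions $|x|^b$ with rational $b>\beta$.
* $\mathcal S$ consists of the functions $|x|^c1_{\mathcal C\cup-\mathcal C}(s)$, with rational $c\in(0,\beta/\delta)$ and $\mathcal C$ in a countable base of nonempty open subsets of the sphere.

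Let $\beta h_1>\delta$ and put $a_i=1/h_i$. Then $\beta/\delta>a_1\ge\dots\ge a_d\ge\beta$. Let $i_q\in\{1,\dots,d\}$ be congruent to $q$ modulo $d$. Choose rationals $b_q$ decreasing strictly to $\beta$, and rationals $c_q\in(0,a_{i_q})$ with $a_{i_q}-c_q\to0$.

The strategy keeps track of nonempty open sets $\mathcal O_q$ of orthonormal frames $e=(e_1,\dots,e_d)$, starting with the set $\mathcal O_0$ of all frames. At step $q$, it picks a basic set $\mathcal C$ inside the open set $\{e_{i_q}:e\in\mathcal O_{q-1}\}$, and chooses
$$r^{(q)}=|x|^{b_q},\qquad R^{(q)}=|x|^{c_q}1_{\mathcal C\cup-\mathcal C}(s).$$
If $R^{(q)}_{n_q}>0$, then some frame in $\mathcal O_{q-1}$ has $e_{i_q}=\pm s_{n_q}$. Let $\mathcal O_q$ be an open neighbourhood of that frame, with closure in $\mathcal O_{q-1}$, on which
$$\min_\pm|e_{i_q}\pm s_{n_q}|\le|x_{n_q}|^{a_1}.$$
On histories with $R^{(q)}_{n_q}=0$ the strategy is arbitrary.

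Let $t\notin\Sigma$ follow the strategy. By compactness there is a frame $e\in\bigcap_q\mathcal O_q$. For a unit vector $u$, let $i$ be the least index with $\langle u,e_i\rangle\ne0$. We show that $a(t,u)=a_i$.

* By (B), the atoms outside $\{n_1,n_2,\dots\}$ contribute at most $\beta\le a_i$ to the supremum defining $a(t,u)$.
* If $i_q<i$, then $|\langle s_{n_q},u\rangle|\le|x_{n_q}|^{a_1}\le D_{n_q}(t)$. These atoms do not contribute.
* If $i_q\ge i$, then $D_{n_q}(t)\ge|x_{n_q}|^{a_i}$. These atoms contribute at most $a_i$.
* Along $i_q=i$, we have $|\langle s_{n_q},u\rangle|\to|\langle e_i,u\rangle|>0$ and $D_{n_q}(t)\le2|x_{n_q}|^{c_q}$, with $c_q\to a_i$. Hence $a(t,u)\ge a_i$.

So $\alpha(t,u)=h_i$ by Theorem 1. It follows that the span of $e_i,\dots,e_d$ has exponent $h_i$. Every subspace of dimension $d-i+1$ contains a nonzero vector of the span of $e_1,\dots,e_i$, and therefore has exponent at most $h_i$. Thus $\alpha_i(t)=h_i$ for all $i$.

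By Proposition 8, the set in (b) has dimension at least $d-1+\delta$. Let $\delta\uparrow\beta h_1$ through the rationals. ∎
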